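\documentclass[11pt,aps,a4paper,eqsecnum,amsmath,amssymb,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{Factorization of density matrices in all topological sectors\\ of the critical RSOS models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the reduced density matrices of the critical RSOS models factorize for every number of heights, on segments of any length and in every topological sector. The density matrix, including its dependence on the absolute heights, splits into channels labelled by the order parameters of the model. In the sector with quantum number $j$ there are $\min(2j+1,r-2j-1)$ channels. Each is a linear combination of minors of one nearest-neighbour function, with structure functions that depend neither on the state nor on the system size. For generic inhomogeneities we express these minors, and the local height probabilities of every eigenstate, as ratios of determinants built from the transfer matrix eigenvalue.
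\end{abstract}

\maketitle

\section{Introduction}
The reduced density matrix (RDM) of a segment determines everything that can be measured on it. In the six-vertex model and the XXZ chain the RDMs have a rigid structure. Once each site of the segment is given its own spectral parameter, they are polynomials in a few state-dependent functions (the physical part) with universal coefficients (the algebraic part) \cite{BJMST}. The fermionic basis \cite{HGS2} explains this property: Jimbo, Miwa and Smirnov showed that the expectation values of its elements are determinants \cite{JMS}.

Less is known for the restricted solid-on-solid (RSOS) models \cite{ABF} and the related anyon chains \cite{Feiguin}. There are multiple integrals for the infinite off-critical lattice \cite{LuPu}, and sums of determinants for the cyclic SOS model \cite{LeTe}. Frahm and Westerfeld derived discrete functional equations for the RDMs of finite face models and observed factorization in examples \cite{FrWe}. Westerfeld, Gro{\ss}pietsch, Kakuschke and Frahm \cite{WGKF} then obtained factorized two- and three-site RDMs of the critical models from data for small numbers of heights. Their results concern the topological sector with quantum dimension $d_q=1$. They left the other sectors open and suggested that two functions would describe them.

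Related work deals with operators generated by the Temperley-Lieb algebra. Their factorization was studied for the XXZ chain in Ref.~\cite{Smirnov18} and conjectured for all representations in Ref.~\cite{FKPV}. Fukai has recently proved determinant and Pfaffian formulas for products of conserved currents, and has deduced several short-distance cases of this conjecture \cite{Fukai1,Fukai2}. The Temperley-Lieb generators do not measure the heights, however, and for $d_q\neq1$ their expectation values give only a part of the RDM. The theorem of Ref.~\cite{JMS} does not apply directly either. It assumes generic parameters, and two states whose twists differ by the disorder parameter.

In this paper we treat the complete RDM in all sectors. After stating the results we rewrite the RDM as a three-point function of a loop model with three independent loop weights, and derive its functional equations. For the algebraic part we use the determinant structure of the quantum Knizhnik-Zamolodchikov (qKZ) equation at level zero \cite{SmirnovBook,NPT,Tarasov}, whose relevance for correlation functions was pointed out in Ref.~\cite{BKS}. The main new steps are a residue argument, which shows that the three-point function defines a decomposable exterior form, and a proof that the resulting operators remain regular and complete at the RSOS values of the parameters. Finally we compute the physical part and the local height probabilities (LHPs).

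\section{The critical RSOS models}
The heights take the values $1,\dots,r-1$, with $r\ge4$, and differ by one on neighbouring sites. We write
\begin{equation}
\lambda=\pi/r\,,\qquad q=\mathrm{e}^{i\lambda}\,,\qquad \delta=q+q^{-1}\,,\qquad [u]=\sin u/\sin\lambda\,.
\end{equation}
The face weights are the matrix elements of
\begin{equation}\label{W}
W_j(u)=[\lambda-u]\,\mathbf 1+[u]\,e_j\,.
\end{equation}
The Temperley-Lieb generator $e_j$ changes $a_j$ into $b_j$ with amplitude $\sqrt{[a_j\lambda][b_j\lambda]}/[a_{j-1}\lambda]$ if $a_{j-1}=a_{j+1}$, and vanishes otherwise.

We follow the conventions of Ref.~\cite{WGKF}. The operator $T^{\alpha\beta}_{\alpha'\beta'}(u)$ is a row of $L$ faces with arguments $u-u_m$, upper corner heights $\alpha,\beta$ and lower corner heights $\alpha',\beta'$. In each face the first term of (\ref{W}) identifies the upper right and the lower left height. The length $L$ is even, and closing the row gives the transfer matrix $t(u)$. For an eigenstate $\Phi$ with eigenvalue $\Lambda(u)$ the generalized RDM is
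\begin{equation}
D_N(\lambda_1,\dots,\lambda_N)^{\alpha,\beta}
=\frac{\langle\Phi|\prod_{k=1}^NT^{\alpha_{k-1}\beta_{k-1}}_{\alpha_k\beta_k}(\lambda_k)|\Phi\rangle}{\langle\Phi|\Phi\rangle\prod_{k=1}^N\Lambda(\lambda_k)}\,.
\end{equation}
It vanishes unless $\alpha_0=\beta_0$ and $\alpha_N=\beta_N$, and it becomes the physical RDM for $\lambda_k=u_k$ \cite{FrWe}. Throughout we assume that $\Lambda$ is a non-degenerate eigenvalue of the commuting family $t(u)$. Let
\begin{equation}
\varphi(u)=\prod_{m=1}^L[u-u_m]\,,\qquad \Delta(u)=\varphi(u-\lambda)\,\varphi(u+\lambda)\,.
\end{equation}
The topological sector $\sigma=2j+1\in\{1,\dots,r-1\}$ is defined by the asymptotics
\begin{equation}\label{asym}
\Lambda(u)\sim(-1)^{L/2}\,2\cos(\sigma\lambda)\,\varphi(u-\lambda/2)\,,\qquad u\to\pm i\infty\,.
\end{equation}

Any function of a height is a combination of the order parameters $\chi_s(a)=\sin(sa\lambda)/\sin(a\lambda)$, $1\le s\le r-1$ \cite{Pasquier}. We call $s$ the \emph{channel}. The channels that occur in the sector $\sigma$ are
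\begin{equation}
\mathfrak C_\sigma=\{1,3,\dots,2\min(\sigma,r-\sigma)-1\}\,.
\end{equation}
Let $\langle\chi_s\rangle$ be the expectation value of $\chi_s(a_0)$. If it is non-zero we define a nearest-neighbour function by
\begin{equation}\label{omega}
\langle\chi_s\rangle\,\omega_s(u,v)=\tr\Big(D_2(u,v)\,\frac{[\nu-\lambda]\,\chi_s(a_1)-q^s[\nu]\,\chi_s(a_0)}{[\nu-\lambda][\nu+\lambda]}\,e_1\Big)\,.
\end{equation}
Here and below $\nu=u-v$.

\begin{theorem}\label{T1}
For every $r$, $N$ and $s$ there are matrices $F^{(s)}_{N;I,J}$, labelled by disjoint subsets $I,J\subset\{1,\dots,N\}$ of equal size and rational in the $\mathrm e^{i\lambda_k}$, with the following property. For all $L$, all inhomogeneities and every non-degenerate eigenstate in the sector $\sigma$, the RDM is the sum of components $D_N^{(s)}$ with $s\in\mathfrak C_\sigma$. Whenever $\langle\chi_s\rangle\ne0$,
\begin{equation}\label{fac}
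D_N^{(s)}=\sum_{I,J}G^{(s)}_{I,J}\,F^{(s)}_{N;I,J}(\lambda_1,\dots,\lambda_N)
\end{equation}
with
\begin{equation}\label{G1}
G^{(s)}_{I,J}=\langle\chi_s\rangle\,\det\big(\omega_s(\lambda_i,\lambda_j)\big)_{i\in I,\,j\in J}\,.
\end{equation}
\end{theorem}

The physical part can be computed from the eigenvalue alone. For later use we allow two eigenvalues $\Lambda,\Lambda'$ and a parameter $y$ in the following definitions. With $P_k(u)=\mathrm e^{i(2k-L-1)u}$, $k=1,\dots,L$, let
\begin{align}
\cA_{mk}(y)&=y\,\Lambda(u_m+\lambda)P_k(u_m)+\Lambda'(u_m)P_k(u_m+\lambda)\,,\label{A}\\
B(u,v)&=\varphi(u-\lambda)\frac{\varphi(u+\lambda)\Lambda(v)-\Lambda(u+\lambda)\varphi(v)}{[\nu+\lambda]}\nonumber\\
&\quad-y\,\varphi(u+\lambda)\frac{\varphi(u-\lambda)\Lambda'(v)-\Lambda'(u)\varphi(v-\lambda)}{[\nu]}\,,\\
\Omega_0(u,v)&=\frac{\varphi(u-\lambda)\varphi(v)}{y\,[\nu+\lambda]}-\frac{y\,\varphi(u)\varphi(v-\lambda)}{[\nu-\lambda]}\,,\\
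\mathcal M_{I,J}(y)&=\det\begin{pmatrix}\cA_{mk}(y)&-B(u_m,\lambda_j)\\ P_k(\lambda_i)&\Omega_0(\lambda_i,\lambda_j)\end{pmatrix}_{i\in I,\,j\in J}\,.\label{M}
\end{align}
If inhomogeneities coincide, the corresponding rows are replaced by successive derivatives with respect to the argument $u=u_m$.

\begin{theorem}\label{T2}
Set $\Lambda'=\Lambda$ and suppose that $\det\cA(q)\neq0$. Then (\ref{fac}) holds for all $s\in\mathfrak C_\sigma$, whether or not $\langle\chi_s\rangle$ vanishes, with
\begin{equation}\label{G2}
G^{(s)}_{I,J}=\frac{q^{(1-s)L/2}\,\mathcal M_{I,J}(q^s)}{\det\cA(q)\,\prod_{k\in I\cup J}\Lambda(\lambda_k)}\,,\qquad
\langle\chi_s\rangle=q^{(1-s)L/2}\,\frac{\det\cA(q^s)}{\det\cA(q)}\,.
\end{equation}
For generic inhomogeneities all eigenvalues are non-degenerate and satisfy $\det\cA(q)\ne0$.
\end{theorem}

If $\det\cA(q)$ and $\langle\chi_s\rangle$ both vanish at special inhomogeneities, $D_N^{(s)}$ is obtained from (\ref{fac}) and (\ref{G2}) only as a limit.

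\section{Properties of the reduced density matrix}
\label{sec:prop}
Let $\cW_n(w)$ be the span of the non-crossing pairings (link patterns) of $n$ points on the boundary of a punctured disc. Closed loops have weight $\delta$, or $w=y+y^{-1}$ if they surround the puncture. Gap $k$ lies between the points $k$ and $k+1$, and gap $0$ between the points $n$ and $1$. An arc is \emph{plain} if it does not separate the puncture from gap $0$. The cup $c_j$ inserts a plain arc on two new points $j,j+1$, the cap $c_j^\dagger$ joins these points, and $e_j=c_jc_j^\dagger$. The rotation $\tau$ moves the first point to the last position. We treat $q$ and $y$ as independent variables and call $q=\mathrm e^{i\pi/r}$, $y=q^s$ the RSOS values.

At these values there is a map $\mu_s$ from $\cW_n$ to the space $\mathcal P_n$ of periodic height paths which commutes with cups, caps and $\tau$ \cite{Pasquier}. It sends the empty pattern to $\sqrt{2/r}\sum_a\sin(sa\lambda)|a\rangle$, and a cup acts on paths as $|a\rangle\mapsto\sum_b\sqrt{[b\lambda]/[a\lambda]}\,|a,b,a\rangle$. Let $Q_s$ be its image. The first statement of the next lemma is known, see e.g.\ \cite{IkMD}. The lemma is proved in Appendix~\ref{app:paths}.

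\begin{lemma}\label{L1}
$\mathcal P_n=\bigoplus_{s=1}^{r-1}Q_s$. For generic inhomogeneities the spectrum of the RSOS transfer matrix is non-degenerate, and each eigenstate in $Q_\sigma$ is the image of an eigenvector in $\cW_L$ whose eigenvalue is non-degenerate there as well.
\end{lemma}

For $n=L$ the space $Q_\sigma$ is the sector $\sigma$. For $n=2N$ the closed paths $(\alpha_0,\dots,\alpha_N,\beta_{N-1},\dots,\beta_1)$ label the elements of $D_N$. Up to a constant, $\mu_s(X)/\sqrt{[\alpha_0\lambda][\alpha_N\lambda]}$ is the matrix $\hat X$ of the Temperley-Lieb diagram $X$, with $\chi_s$ inserted in the region of the puncture. By Lemma~\ref{L1} the numbers $\tr(D_N\hat X)$ determine $D_N$. We define $D_N^{(s)}$ as the matrix that reproduces them in channel $s$ and gives zero in the other channels.

Now let a ket $\Phi\in\cW_L(w_1)$ and a bra $\Phi'\in\cW_L(w_2)$ be eigenvectors of the loop transfer matrix with eigenvalues $\Lambda$ and $\Lambda'$. These obey (\ref{asym}) with $2\cos\sigma\lambda$ replaced by $w_1$ and $w_2$. Place $N$ open rows of tiles (\ref{W}) between them, with row $1$ next to the bra. Number the left ends of the rows $1,\dots,N$ by $1,\dots,N$ and their right ends by $2N,\dots,N+1$, and join these ends by $X\in\cW_{2N}(w)$. This gives loops on a sphere with three punctures, with weights $\delta$, $w_1$, $w_2$ and $w$, as in Ref.~\cite{IJS}. We denote the total weight by $Z_N(X)$.

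To compare with the RSOS model, expand each face into its two tiles and sum over the heights region by region, starting with the innermost ones. Each step produces a loop weight. The last region contributes $\frac2r\sum_a\sin^2(\sigma a\lambda)\chi_s(a)$, which is $1$ for $s\in\mathfrak C_\sigma$ and $0$ otherwise. Hence $D_N^{(s)}=0$ for $s\notin\mathfrak C_\sigma$, and for $s\in\mathfrak C_\sigma$, with $w_1=w_2=2\cos\sigma\lambda$,
\begin{equation}\label{DZ}
\tr(D_N\hat X)=\frac{Z_N(X)\big|_{y=q^s}}{Z_0\big|_{y=q}\,\prod_k\Lambda(\lambda_k)}\,.
\end{equation}

The following properties of $Z_N$ are the loop versions of those in Refs.~\cite{FrWe,WGKF,AuKl}. We write $\check R_j(u)=W_j(u)/[\lambda-u]$.

\paragraph{Exchange.} $Z_N$ is a Fourier polynomial of degree $L$ in each $\lambda_k$. By the Yang-Baxter equation it is unchanged if $\lambda_j$ and $\lambda_{j+1}$ are exchanged and $X$ is replaced by $\check R_j(\lambda_j-\lambda_{j+1})\check R_{2N-j}(\lambda_{j+1}-\lambda_j)X$.

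\paragraph{Reduction.} A plain arc on the points $N,N+1$ closes the last row and gives $\Lambda(\lambda_N)Z_{N-1}$. A non-plain arc on the points $1,2N$ gives $\Lambda'(\lambda_1)Z_{N-1}$. We call linear combinations of such vectors, and of their images under exchanges, \emph{reducible}.

For $N=2$ let $I_0,I_1,I_2$ be the patterns with arcs $(14)(23)$, and $E_0,E_1,E_3$ those with arcs $(12)(34)$. The index is a gap adjacent to the region of the puncture. For $(\lambda_1,\lambda_2)=(u,v)$ the reducible vectors are spanned by the $I_k$ and
\begin{equation}
\begin{aligned}
I'(\nu)&=W_1(-\nu)W_3(\nu)I_1\\
&=[\lambda+\nu][\lambda-\nu]I_1+[\nu][\nu+\lambda]E_1+[\nu][\nu-\lambda]E_3-w[\nu]^2E_0\,.
\end{aligned}
\end{equation}

\paragraph{Singlets.} A cup passes through two tiles with arguments $u$ and $u+\lambda$, in the appropriate order, with the factor $[\lambda+u][\lambda-u]$. Therefore
\begin{equation}\label{singlet}
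\begin{aligned}
Z_2(E_0)&=\delta\,\Delta(v)Z_0&&\text{for }\nu=\lambda\,,\\
Z_2(E_0)&=\delta\,\Delta(u)Z_0\,,\quad Z_2(E_3)=w\,\Delta(u)Z_0&&\text{for }\nu=-\lambda\,.
\end{aligned}
\end{equation}

\paragraph{Discrete qKZ equation.} Let the first two rows have the parameters $u_m$ and $u_m+\lambda$. Their tiles in column $m$ form a cap, which can be pulled through to the right ends. Thus $Z_N(X)$ depends on $c^\dagger_{2N-1}X$ only. For $N=2$, comparison of $I_0$, $I_2$ and $E_0$ gives the inversion identity
\begin{equation}\label{inv}
\Lambda(u_m)\Lambda(u_m+\lambda)=\Lambda'(u_m)\Lambda'(u_m+\lambda)=\Delta(u_m)\,.
\end{equation}
For three rows $u=u_m$, $u+\lambda$, $v$ we compare two vectors. The first closes row $1$ by a non-plain arc and has $X'$ on the other rows. Its value is $\Lambda'(u)Z_2(X')$ and its cap is $\tau^{-1}X'$. The second is $-W_4(\nu+\lambda)W_3(\nu+2\lambda)c_2X/([\nu][\nu+2\lambda])$. By exchange and reduction its value is $\Lambda(u+\lambda)Z_2(X)$. Its cap follows from the crossing relation $c^\dagger_{j+1}W_j(u)=c_j^\dagger W_{j+1}(\lambda-u)$ and equals $\tau^{-1}AX$, where
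\begin{equation}
A=-\frac{W_1(-\nu-\lambda)\,W_2(-\nu)\,\tau}{[\nu][\nu+2\lambda]}\,.
\end{equation}
Hence
\begin{equation}\label{qkz}
\Lambda(u+\lambda)\,Z_2(u,v)(X)=\Lambda'(u)\,Z_2(u+\lambda,v)(AX)\qquad\text{for }u=u_m\,.
\end{equation}

The operator $A$ exchanges $I_0$ and $I_1$. It maps $I_2$ to a multiple of $I'(\nu+\lambda)$, and $I'(\nu)$ to a multiple of $I_2$. With $K=[\nu+2\lambda]I_1-[\nu+\lambda]E_3$, its numerator acts as
\begin{equation*}
E_0\mapsto[\lambda-\nu]K\,,\qquad
E_3\mapsto[\nu+\lambda]\big([\nu+2\lambda]I_2-[\nu+\lambda]E_0\big)-w[\nu]K\,.
\end{equation*}
It follows that the vector which appears in (\ref{omega}) satisfies
\begin{equation}\label{O}
\cO(\nu)=\frac{[\nu-\lambda]E_3-y[\nu]E_0}{[\nu-\lambda][\nu+\lambda]}\,,\qquad
A\,\cO(\nu)=-\frac{\cO(\nu+\lambda)}{y}-\frac{I_2}{[\nu]}+\frac{I_1}{y[\nu+\lambda]}\,.
\end{equation}
We write $\Omega(u,v)=Z_2(u,v)(\cO(\nu))$.

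\section{$N$-site density matrices -- the algebraic part}

\subsection{Bethe vectors and cycles}
We use the standard map $\iota:\cW_n\to(\mathbb C^2)^{\otimes n}$. It sends a plain arc to $q^{1/2}\up\dn+q^{-1/2}\dn\up$ and any other arc to $yq^{-1/2}\up\dn+y^{-1}q^{1/2}\dn\up$. On $(\up\dn,\dn\up)$ the generator $e_j$ acts as $\left(\begin{smallmatrix}q&1\\1&1/q\end{smallmatrix}\right)$. The rotation moves the first spin to the end, with a factor $y^{-1}$ for $\up$ and $y$ for $\dn$.

Give the points multiplicative parameters $z_1,\dots,z_n$. For $z=\mathrm e^{2iu}$ and $z'=\mathrm e^{2iu'}$ we have $\check R_j(u-u')=1+(z-z')e_j/(qz'-z/q)$, which we denote by $\check R_j(z,z')$. The off-shell Bethe vector $\cB(t_1,\dots,t_\ell)$, multiplied by a Vandermonde determinant, has the following component for down spins at $m_1<\dots<m_\ell$:
\begin{equation}\label{B}
\begin{aligned}
&\operatorname{Asym}\Big(\prod_{a}f_{m_a}(t_a)\prod_{a<b}(qt_a-t_b/q)\Big)\,,\\
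&f_m(t)=z_m\prod_{j<m}(z_j-qt)\prod_{j>m}(t-qz_j)\,.
\end{aligned}
\end{equation}
Here Asym is the signed sum over the permutations of the $t_a$. For $n=\ell=2$ this is
\begin{equation}\label{B22}
qz_1z_2(t_1-t_2)\big((z_1+z_2)(t_1+t_2)-\delta(t_1t_2+z_1z_2)\big)\,.
\end{equation}
Put $\sfa(t)=\prod_j(t-qz_j)$, $\sfd(t)=\prod_j(z_j-qt)$ and
\begin{equation}
\cD p=\sfa(t)\,p(q^2t)-\theta\,\sfd(t)\,p(q^{-2}t)\,.
\end{equation}
Except in Appendix~\ref{app:span} we take $n=2\ell$ and $\theta=q^{2\ell-2}y^{-2}$.

A \emph{cycle} is a linear functional on the polynomials of degree less than $n+\ell$ which annihilates $\cD p$ for $\deg p<\ell$. In all our applications $\sfa$ and $\sfd$ have at most $\ell$ common zeros. Then $\cD p=0$ forces $p=0$ or $\deg p\ge\ell$. Thus the cycles form a vector bundle of rank $n$ over the space of all parameters. We define
\begin{equation}
\Psi(\gamma_1,\dots,\gamma_\ell)=(\gamma_1\otimes\dots\otimes\gamma_\ell)(\cB)\,.
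\end{equation}
This is an algebraic version of the level-zero solutions of Refs.~\cite{NPT,Tarasov}. It has three properties.

\emph{(E) Exchange.} Exchanging $z_j$ and $z_{j+1}$ multiplies $\cB$, and hence $\Psi$, by $\check R_j(z_j,z_{j+1})$. If one variable sits on these two points, this is checked on the pair $z_j(t-qz_{j+1})$, $z_{j+1}(z_j-qt)$. If two variables sit there, it is the symmetry of (\ref{B22}).

\emph{(R) Rotation.} Let $z'=(z_2,\dots,z_n,q^4z_1)$. A cycle $\gamma$ for $z$ determines a unique cycle $\gamma'$ for $z'$ with $\gamma'\big((t-q^5z_1)P\big)=\gamma\big((z_1-qt)P\big)$, and
\begin{equation}
\Psi_{z'}(\gamma_1',\dots,\gamma'_\ell)=y\,\tau\,\Psi_z(\gamma_1,\dots,\gamma_\ell)\,.
\end{equation}
To see this let $\sfa_*,\sfd_*$ be the products without the factor $j=1$, and prescribe in addition
\begin{equation*}
\gamma'\big(\sfd_*(t)p(q^{-2}t)\big)=q^{-4}\theta^{-1}\,\gamma\big(\sfa_*(t)p(q^2t)\big)\,,\qquad \deg p\le\ell\,.
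\end{equation*}
The two prescriptions agree where both apply, because $\gamma$ is a cycle. Together they imply that $\gamma'$ is a cycle. It is unique because evaluation at $q^5z_1$ is not a cycle for $z'$. In (\ref{B}) apply the second prescription to the variable on the moved point, if there is one, and the first to all other variables. The component is reproduced with a factor $1$ if the moved spin is $\up$, and with $\theta^{-1}q^{2\ell-2}=y^2$ if it is $\dn$.

\emph{(C) Cups.} Let $(z_k,z_{k+1})=(x,q^2x)$ and $\kappa_x(t)=(t-x/q)(t-qx)(t-q^3x)$. A tilde marks the system without these two points. Then
\begin{align}
\cB(qx,t_2,\dots,t_\ell)&=q^{1/2}(q-q^3)(-q)^{\ell-1}x^2\,\sfd_<(qx)\,\sfa_>(qx)\prod_{b\ge2}\kappa_x(t_b)\;c_k\tilde\cB(t_2,\dots,t_\ell)\,,\label{C1}\\
\cD\big((t-qx)p\big)&=q^2\,\kappa_x\,\tilde\cD p\,,\label{C2}
\end{align}
where $\sfd_<$ and $\sfa_>$ are the products over $j<k$ and $j>k+1$. Indeed, $f_m(qx)=0$ unless $m\in\{k,k+1\}$, and (\ref{B22}) vanishes at $t_1=qx$. The remaining terms give (\ref{C1}). The evaluation $\ev_{qx}$ is a cycle. Moreover, $\cD p$ is divisible by $\kappa_x$ only if $p(qx)=0$. By (\ref{C2}) the map $\gamma\mapsto\gamma(\kappa_x\,\cdot\,)$ therefore sends the cycles onto those of the shorter system. Its two-dimensional kernel consists of the \emph{local cycles} of the pair, and contains $\ev_{qx}$.

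The following lemma, proved in Appendix~\ref{app:reg}, allows us to regard $\Psi$ as a combination of link patterns even at the RSOS values.

\begin{lemma}\label{L2}
The map $\iota$ is an isomorphism onto the subspace with $\ell$ down spins unless $y^2=q^{2k}$ for some $1\le k\le\ell$. For cycles that depend regularly on the parameters, $\iota^{-1}\Psi$ has no poles.
\end{lemma}

\subsection{Decomposability}
Split the points into two consecutive groups $z^{(1)},z^{(2)}$ of even sizes $n_1,n_2$, so that $\sfa=\sfa_1\sfa_2$ and $\sfd=\sfd_1\sfd_2$. Let $\mathsf t_i(\zeta)$ be the transfer matrix on $\cW_{n_i}(w_i)$ with tiles $(qz_j-\zeta/q)+(\zeta-z_j)e$. Let $\Phi_i$ be an eigenvector of it with eigenvalue $\Lambda_i(\zeta)$. Placing $\Phi_1$ and $\Phi_2$ side by side and closing them with $X\in\cW_n(w)$ defines a functional $\xi(X)$. Then $\xi\circ\Psi$ is an alternating $\ell$-form on the cycles, and each polynomial defines a one-form.

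\begin{lemma}\label{L3}
For every polynomial $p$ of degree less than $\ell$,
\begin{equation}\label{U}
U_p\wedge(\xi\circ\Psi)=0\,,\qquad
U_p=\sfa_2(t)\Lambda_1(qt)\,p(qt)+(-q)^{\ell-1}y^{-1}\,\sfd_1(t)\Lambda_2(qt)\,p(t/q)\,.
\end{equation}
If these one-forms span a space of dimension $\ell$, then $\xi\circ\Psi$ is a multiple of the exterior product of a basis of it. In particular it is decomposable.
\end{lemma}

The idea of obtaining a determinant from linear equations goes back, for scalar products, to Ref.~\cite{BeSl}.

\begin{proof}
We prove (\ref{U}) for arbitrary vectors $\Phi_i$, with $\Lambda_i\Phi_i$ read as $\mathsf t_i\Phi_i$. This identity is rational in the parameters, so we may take them generic. For each point $j$ consider the formal power series in $y$
\begin{equation*}
\gamma_j=\sum_{k\ge0}\theta^{-k}\phi_{jk}\ev_{t_{jk}}\,,\qquad t_{jk}=q^{4k-1}z_j\,,\qquad
\phi_{j,k+1}\,\sfd(t_{j,k+1})=\phi_{jk}\,\sfa(t_{jk})\,,\quad\phi_{j0}=1\,.
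\end{equation*}
Since $\sfd(t_{j0})=0$, the sum $\gamma_j(\cD p)$ telescopes to zero, also for rational $p$ without poles at the points involved. The leading terms of the $\gamma_j$ are independent, so the $\gamma_j$ form a basis of the cycles.

Draw an additional arc around $\Phi_1$. This defines a functional $\xi^+$ on $n+2$ points, to which we give the parameters $(x,z^{(1)},q^2x,z^{(2)})$. By (\ref{C2}), $\gamma_{j,x}(P)=\gamma_j(P/\kappa_x)$ is a cycle of the longer system. Choose $\ell+1$ of these cycles, relabel them $0,\dots,\ell$, and put
\begin{equation*}
f(x)=\xi^+\big(\Psi(\gamma_{0,x},\dots,\gamma_{\ell,x})\big)\,.
\end{equation*}
Order by order in $y$ this is a rational function of $x$. Each of the $\ell+1$ variables contributes degree at most two to the numerator and three to the denominator, so $f=O(x^{-\ell-1})$. Its poles are simple and lie at $x=t/q$ and $x=t/q^3$, where $t$ is in the support of one of the cycles, say $\gamma_l$.

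Near $x=t/q$ we use (E) to bring the point $q^2x$ next to $x$, and then apply (\ref{C1}). The cup, the $\check R$-matrices and the additional arc form a closed line around $\Phi_1$, which is $\mathsf t_1(qt)$. The denominators of the $\check R$-matrices cancel $\sfa_1(t)$. If $\phi$ is the weight of $t$ in $\gamma_l$, the singular part is
\begin{equation*}
(-1)^l\,\phi\,\frac{q^{1/2}(-q)^\ell}{q-q^{-1}}\;\frac{\sfa_2(t)\Lambda_1(qt)}{t-qx}\;\xi\big(\Psi(\gamma_0,\dots,\widehat{\gamma_l},\dots,\gamma_\ell)\big)\,.
\end{equation*}
Near $x=t/q^3$ we first apply (R), with $\gamma_{j,x}'=-q\,\gamma_{j,q^2x}$. The parameters become $(z^{(1)},q^2x,z^{(2)},q^4x)$, and the additional arc now surrounds $\Phi_2$. The same calculation gives the same singular part, with the second fraction replaced by
\begin{equation*}
y^{-1}(-q)^{\ell+1}\,\frac{\sfd_1(t)\Lambda_2(qt)}{t-q^3x}\,.
\end{equation*}
For $0\le k<\ell$ the residues of $x^kf(x)$ sum to zero. This is (\ref{U}) for $p=t^k$.
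\end{proof}

\subsection{Minors}
In this subsection all parameters are generic and $Z_0\ne0$. We give the two ends of row $j$ the parameters
\begin{equation}
x_j=q^{-2}\mathrm e^{2i\lambda_j}\,,\qquad\bar x_j=q^2x_j(1+\eta_j)\,,
\end{equation}
where $\eta_j$ is a small detuning. Let $z_m=\mathrm e^{2iu_m}$. We apply Lemma~\ref{L3} to
\begin{equation*}
z^{(1)}=(x_1,\dots,x_N,z_L,\dots,z_1,\bar x_N,\dots,\bar x_1)\,,\qquad z^{(2)}=(q^2z_1,\dots,q^2z_L)\,.
\end{equation*}
The vector $\Phi_2$ is the bra $\Phi'$. At $\eta=0$, $\Phi_1$ is the ket $\Phi$ surrounded by $N$ nested arcs. These arcs pass through the tiles of $\mathsf t_1$, so $\Phi_1$ is an eigenvector. Its eigenvalue is that of $\Phi$ times $\prod_j(\zeta-x_j)(q^3x_j-\zeta/q)$.

For $w_1\to\infty$ the eigenvalues of $\mathsf t_1$ behave as $w_1\prod_{j\in S}(\zeta-z_j^{(1)})\prod_{j\notin S}(qz_j^{(1)}-\zeta/q)$, where $S$ runs over the subsets containing half of the points. These are distinct. So $\Phi_1$ extends analytically to an eigenvector for small $\eta$. The forms $U_p$ are independent: for $y\to\infty$ and $\eta=0$ their values on the cycles $\ev_{qz_m}$ and $\ev_{qx_j}$ form a Vandermonde matrix with non-zero row factors, by (\ref{inv}). Hence $\xi\circ\Psi$ is decomposable.

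Now insert the $L$ cycles $\ev_{qz_m}$ into this form. The result is still decomposable. By (E) and (C) it is a non-zero multiple of the pull-back, under a surjection of cycles, of a form $Z_N^\eta\circ\Psi$ for the $2N$ points $(x_1,\dots,x_N,\bar x_N,\dots,\bar x_1)$. The functional $Z_N^\eta$ places $L$ nested cups next to $X$, carries the points $\bar x_j$ across the ket with $\check R$-matrices, and applies $\xi$. At $\eta=0$ this is $Z_N$ up to normalization. Thus $Z^\eta_N\circ\Psi$ is decomposable.

At $\eta=0$ the local cycles of row $j$ are spanned by
\begin{equation}
\gamma_j^1(P)=\res_{qx_j}\frac{P}{\prod_k\kappa_{x_k}}\,,\qquad
\gamma_j^2(P)=\big(q^2y^{-2}\res_{x_j/q}+\res_{q^3x_j}\big)\frac{P}{\prod_k\kappa_{x_k}}\,.
\end{equation}
By (C), $\gamma^1_j$ closes the row with a plain arc when it is the last one. By (R), $\gamma^2_j$ closes it with a non-plain arc when it is the first one, since $(\gamma_j^2)'$ is proportional to $\ev_{q^3x_j}$.

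We extend these cycles regularly to small $\eta$, in such a way that for $\eta_j=0$ both remain local and $\gamma_j^1\propto\ev_{qx_j}$. By (\ref{C1}), $\Psi(\gamma_j^1,\gamma_j^2,\dots)$ vanishes at $\eta_j=0$. For disjoint sets $I,J,K$ with $|I|=|J|$ we can therefore define
\begin{equation}\label{OIJK}
\cO_{I,J,K}=\lim_{\eta\to0}\ \prod_{j\in J}\eta_j^{-1}\ \Psi(\cdots)\ \in\cW_{2N}\,.
\end{equation}
The arguments of $\Psi$ are no cycle for the rows in $I$, both cycles for those in $J$, $\gamma^2$ for those in $K$, and $\gamma^1$ for all others. These vectors do not depend on the state. By Lemma~\ref{L2} they are regular at the RSOS values.

\begin{lemma}\label{L4}
With $\Omega$ as defined after (\ref{O}),
\begin{equation}\label{minor}
Z_N(\cO_{I,J,K})=n_{I,J,K}\,Z_0\prod_{k\in K}\Lambda'(\lambda_k)\prod_{k\notin I\cup J\cup K}\Lambda(\lambda_k)\ \det_{i\in I,j\in J}\Big(g_ih_j\frac{\Omega(\lambda_i,\lambda_j)}{Z_0}+\rho_{ij}\Big)\,.
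\end{equation}
Here $\rho_{ij}$ is a linear combination of the four products of $\Lambda(\lambda_i)$ or $\Lambda'(\lambda_i)$ with $\Lambda(\lambda_j)$ or $\Lambda'(\lambda_j)$. Its coefficients, the products $g_ih_j$ and the factor $n_{I,J,K}\neq0$ are independent of the state and regular at the RSOS values.
\end{lemma}

\begin{proof}
At $\eta=0$ the value of the form on $(\gamma_1^1,\dots,\gamma_N^1)$ is a non-zero universal multiple of $Z_0\prod_k\Lambda(\lambda_k)$. Let $M_{ji}$ be the factor by which this value changes when $\gamma_i^1$ is replaced by $\gamma_j^2$. Because the form is decomposable, the replacement of several cycles gives the corresponding minor of $M$. For $i\ne j$ we have $M_{ji}=O(\eta_j)$, and $M_{kk}$ tends to a universal multiple of $\Lambda'(\lambda_k)/\Lambda(\lambda_k)$. In the limit (\ref{OIJK}) the minor therefore becomes $\pm\prod_{k\in K}M_{kk}\,\det(\lim M_{ji}/\eta_j)$.

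In the ratio $M_{ji}$ all other rows are closed by (C) and cancel. We may thus take $N=2$, with $i=1$ and $j=2$. The denominator comes from $\Psi(\gamma_1^1,\gamma_2^1)$, a constant multiple of $I_0/(x_1-x_2)$. The numerator comes from $V=\lim\eta_2^{-1}\Psi(\gamma_2^1,\gamma_2^2)$. A change of the extension to $\eta\neq0$ alters $V$ by vectors containing one local cycle of row $2$, and these are reducible.

Apply (R) with $(\gamma_2^a)'=-q\gamma_2^a$ at $\eta=0$, and restore the order of the points by (E). Modulo reducible vectors this gives
\begin{equation*}
q^2\,V(q^2x_1)\equiv-y\,\frac{[\nu]}{[\nu+\lambda]}\,A\,V(x_1)\,.
\end{equation*}
So $x_1[\nu]V$ satisfies the same difference equation as $\cO$ in (\ref{O}). The quotient by the reducible vectors has a basis consisting of $\cO$ and $\cO|_{y\to1/y}$. The coefficients of $x_1[\nu]V$ in this basis are rational in $x_1$, and are multiplied by $1$ and $y^{2}$ under $x_1\to q^2x_1$. For generic $q$ and $y$ the first is therefore independent of $x_1$ and the second vanishes. Hence $(x_1-x_2)V\equiv x_1^{-1/2}C(x_2)\,\cO$ for some function $C$, which proves (\ref{minor}).

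The five vectors $\cO,I_0,I_1,I_2,I'$ are independent for all $q$ and $y$. Since $V$ is regular at the RSOS values, so are its coefficients with respect to them.
\end{proof}

It remains to know that there are enough vectors (\ref{OIJK}). Let $\cS$ be their span, for all choices of the extensions. The following is proved in Appendix~\ref{app:span}.

\begin{lemma}\label{L5}
Let the $\lambda_k$ be generic. At the RSOS values $\mu_s(\cS)=Q_s$. For generic $q$ and $y$ we have $\cS=\cW_{2N}$, and in particular $g_ih_j\neq0$.
\end{lemma}

\section{The nearest-neighbour functions $\omega_s(u,v)$}
As a function of $u$, $\Omega(u,v)$ is antiperiodic under $u\to u+\pi$ and grows at most like $\mathrm e^{(L-1)|\operatorname{Im}u|}$. Its only poles are at $\nu=\pm\lambda$ modulo $\pi$. By (\ref{singlet}) their residues are those of $Z_0\Omega_0$. Therefore $\Omega-Z_0\Omega_0$ is a linear combination of the $P_k(u)$. Inserting (\ref{O}) into (\ref{qkz}) and using (\ref{inv}), we find for $u=u_m$
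\begin{equation}\label{func}
y\,\Lambda(u+\lambda)\,\Omega(u,v)+\Lambda'(u)\,\Omega(u+\lambda,v)
=Z_0\,\Delta(u)\Big(\frac{\Lambda(v)}{[\nu+\lambda]}-\frac{y\,\Lambda'(v)}{[\nu]}\Big)\,.
\end{equation}
This is a linear system for the $L$ coefficients, with matrix $\cA$ and right-hand side $Z_0B(u_m,v)$. Its solution is
\begin{equation}\label{sol}
\frac{\Omega(u,v)}{Z_0}=\Omega_0(u,v)+\sum_{k,m}P_k(u)\,(\cA^{-1})_{km}\,B(u_m,v)\,.
\end{equation}
By the Schur complement formula,
\begin{equation}\label{schur}
\det\big(\Omega(\lambda_i,\lambda_j)/Z_0\big)_{i\in I,j\in J}=\mathcal M_{I,J}(y)/\det\cA(y)\,.
\end{equation}

For an RSOS eigenstate (\ref{DZ}) gives $\omega_s(u,v)=\Omega(u,v)/(Z_0\Lambda(u)\Lambda(v))$ at $y=q^s$. Equation (\ref{func}) then reads
\begin{equation}\label{funcs}
q^s\,\omega_s(u,v)+\omega_s(u+\lambda,v)=\frac1{[\nu+\lambda]}-\frac{q^s}{[\nu]}\,,\qquad u\in\{u_m\}\,.
\end{equation}
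For $s=1$ we have $\omega_1=-\mathrm e^{i\nu}\tr(D_2e_1)/([\nu-\lambda][\nu+\lambda])$. The function $\omega$ of Ref.~\cite{WGKF} is given by $\delta\tr(D_2e_1)=1+2[3\lambda]\,\omega$. With this substitution (\ref{funcs}) becomes the functional equation proposed there and checked for $r\le12$.

\section{Local height probabilities}
\label{sec:lhp}
The last ingredient is the normalization of the channels relative to each other.

\begin{lemma}\label{L6}
For generic $q$, $w_1$, $w_2$ and inhomogeneities, $Z_0=c\,y^{-L/2}\det\cA(y)$ with $c$ independent of $y$.
\end{lemma}

\begin{proof}
We may assume that $Z_0$ is not identically zero. Let $y_0\neq0$ be a zero of $\det\cA$, let $k$ be the corank of $\cA(y_0)$, and take $N=2k$, $|I|=|J|=k$. By (\ref{minor}) and (\ref{sol}), $Z_N(\cO_{I,J,\varnothing})$ is the product of three factors: a universal function, the ratio $Z_0/\det\cA$, and a determinant of the form (\ref{M}) with a modified lower right block.

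The universal function is independent of $w_1$ and is not identically zero, by Lemma~\ref{L5}. It is finite and non-zero at $y_0$, because the zeros of $\det\cA$ tend to $0$ or $\infty$ as $w_1\to\infty$. Indeed, in this limit one of $\Lambda(u_m),\Lambda(u_m+\lambda)$ diverges and the other tends to zero. After rescaling its rows, $\cA$ becomes the matrix of the $P_k$ at $L$ distinct points.

At $y_0$ the determinant does not depend on the lower right block. Up to a non-zero factor it is the product of two $k\times k$ determinants. The first contains the values at the $\lambda_i$ of the polynomials in the kernel of $\cA$, and is non-zero for generic $\lambda_i$. The second contains the pairings of the left null vectors of $\cA$ with the columns $B(u_m,\lambda_j)$, and is non-zero for generic $\lambda_j$ by Appendix~\ref{app:rank}.

Since $Z_N(\cO_{I,J,\varnothing})$ is regular at $y_0$, so is $Z_0/\det\cA$. This ratio is therefore a Laurent polynomial in $y$. Now $Z_0$ has degree at most $L/2$ in $y+y^{-1}$, because there are at most $L/2$ loops. On the other hand $\det\cA$ has degree $L$ and a non-zero constant term, by (\ref{inv}). The claim follows.
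\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Let the inhomogeneities be generic. By Lemma~\ref{L1} the bra and the ket of an RSOS eigenstate lift to non-degenerate eigenvectors of the loop model. These deform analytically to generic $q$, $w_1$ and $w_2$. The constant $c$ stays finite at the RSOS point, since it is a ratio of leading coefficients in $y$ whose denominator is non-zero by (\ref{inv}). At this point $Z_0|_{y=q}=\langle\Phi|\Phi\rangle\ne0$. Hence $\det\cA(q)\neq0$.

Expand the determinant in (\ref{minor}) into products of minors of $\Omega/Z_0$ and of $\rho$, and use (\ref{schur}) and Lemma~\ref{L6}. This expresses $Z_N(\cO_{I,J,K})$ as a linear combination of the terms $c\,y^{-L/2}\mathcal M_{I',J'}(y)$. Each is multiplied by one factor $\Lambda(\lambda_k)$ or $\Lambda'(\lambda_k)$ for every $k\notin I'\cup J'$. The coefficients are universal and regular at the RSOS values, so we can pass to these values, where $\Lambda'=\Lambda$.

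By (\ref{DZ}), $\tr(D_N\hat\cO_{I,J,K})$ is then a universal linear combination of the quantities $G^{(s)}_{I',J'}$ in (\ref{G2}). By Lemma~\ref{L5} we can choose a basis of $Q_s$ among the images of the vectors (\ref{OIJK}). Expanding $D_N^{(s)}$ in the dual basis gives (\ref{fac}), with structure functions that depend only on $r$ and the $\lambda_k$. If $\langle\chi_s\rangle\neq0$, then (\ref{schur}) shows that (\ref{G2}) equals (\ref{G1}).

Finally, $\Lambda$ and $D_N$ depend continuously on the inhomogeneities near a non-degenerate eigenvalue. Thus (\ref{fac}) extends to special inhomogeneities, in the form (\ref{G1}) if $\langle\chi_s\rangle\ne0$ and in the form (\ref{G2}) if $\det\cA(q)\ne0$.
\end{proof}

As an application we obtain the LHPs of any eigenstate with $\det\cA(q)\ne0$:
\begin{equation}\label{LHP}
\operatorname{Prob}(a)=\frac2r\,\sin a\lambda\sum_{s\in\mathfrak C_\sigma}\sin(sa\lambda)\;q^{(1-s)L/2}\,\frac{\det\cA(q^s)}{\det\cA(q)}\,.
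\end{equation}
For $d_q=1$ only $s=1$ occurs, and this is the familiar value $\frac2r\sin^2a\lambda$. For the homogeneous chain with $L=2$ the eigenvalues are $\Lambda(u)=\pm1+2\cos(\sigma\lambda)[u][\lambda-u]$, and (\ref{G2}) gives
\begin{equation}
\langle\chi_s\rangle=\frac{\cos\lambda+\cos s\lambda\pm2\cos\sigma\lambda}{2\cos\lambda\pm2\cos\sigma\lambda}\,.
\end{equation}
This agrees with the direct evaluation on the two link patterns. The matrix $\cA$ resembles those found by separation of variables \cite{GMN}. A determinant of the same type as in Lemma~\ref{L6} was conjectured by Mitra and Nienhuis for the ground state of the loop model with $\delta=1$ \cite{MiNi}.

Multi-point LHPs of the homogeneous model are the diagonal elements of $D_N$ at $\lambda_k=0$. There the structure functions may be singular, while $D_N$ and the $G^{(s)}_{I,J}$ are regular. We can therefore scale the $\lambda_k$ to zero along a generic ray and take the constant term of (\ref{fac}). Each channel with $\langle\chi_s\rangle\neq0$ contributes $\langle\chi_s\rangle$ times a universal polynomial in the Taylor coefficients of $\omega_s$ at the origin.

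The case $\langle\chi_s\rangle=0$ does occur. For even $r$ and $\sigma=r/2$ the channel $s=r-1$ is present, but $\chi_{r-1}(a)=(-1)^{a+1}$ anticommutes with the transfer matrix. The simplest example is the sector with $d_q=\sqrt2$ of the Ising case $r=4$. Such channels are described by the bordered determinants (\ref{G2}).

\section{Conclusion}
We have shown that the RDMs of the critical RSOS models factorize on segments of arbitrary length in all topological sectors. For $d_q=1$ there is a single channel, and Theorem~\ref{T1} extends the two- and three-site formulas of Ref.~\cite{WGKF} to all $N$ and $r$. For $j=1/2$, and hence by the symmetry $\sigma\to r-\sigma$ for all sectors with $d_q\ne1$ at $r=4$ and $5$, there are two channels, in line with the suggestion made there. In general our formula has $\min(2j+1,r-2j-1)$ channels. The physical part of all of them follows from one $L\times L$ matrix $\cA(y)$, evaluated at different $y$.

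Some questions remain. The structure functions are determined by finite linear algebra, but we have no closed form for them. We have not shown that the number of functions is minimal. Nor have we shown that $\det\cA(q)\ne0$ for every eigenstate of the homogeneous chain, a condition which Theorem~\ref{T1} does not need. Lemma~\ref{L3} uses only local properties of the weights, and it would be interesting to find its analogue for the off-critical models.

\appendix

\section{Link patterns and height paths}
\label{app:paths}
We use the standard Jucys-Murphy operators. With $b_k=1-qe_k$ they are
\begin{equation}
Y_k=(-1)^{n/2}q^{n/2+1-k}\,b_{k-1}\cdots b_1\,\tau^{-1}\,b_{n-1}^{-1}\cdots b_k^{-1}\,.
\end{equation}
They commute and satisfy $Y_{k+1}=q^{-1}b_kY_kb_k$. The cap $c_k^\dagger$ intertwines the $Y_j$, $j\ne k,k+1$, with the corresponding operators for $n-2$ points.

Write spin words as $\varepsilon_k=+1$ for $\up$ and $\varepsilon_k=-1$ for $\dn$. Order them lexicographically, with $\dn$ higher than $\up$. A word defines a walk $h_0=s$, $h_k=h_{k-1}-\varepsilon_k$, where $y=q^s$. We call it \emph{admissible} if $q^{2h_k}\neq1$ for all $k$. At the RSOS values this means $1\le h_k\le r-1$.

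In the spin representation the off-diagonal terms of $Y_k$ move down spins to the right. So $Y_k$ is triangular, and its diagonal entries are $q^{\varepsilon_kh_{k-1}}$. The eigenvalues on $\cW_n$ are the same, with multiplicities, because $\iota$ is generically invertible. At the RSOS values the eigenvalue sequence of an admissible word determines $s$ and then, step by step, the word. In particular it is simple. Let $v\in\cW_n$ be the corresponding eigenvector.

Choose $k$ with $\varepsilon_{k+1}=-\varepsilon_k$. If $e_kv=0$, then $Y_{k+1}v=q^{-1}Y_kv$. This means $q^{2h_k}=1$, which is excluded. Hence $c_k^\dagger v$ is a non-zero eigenvector belonging to a shorter admissible word. By induction some sequence of caps maps $v$ to a non-zero element of $\cW_0$, and so $\mu_s(v)\ne0$.

These images, for all $s$ and all admissible words, have distinct eigenvalues. Their number is the number of closed walks, which is $\dim\mathcal P_n$. They therefore form a basis, and $\mathcal P_n=\bigoplus_sQ_s$. Let $\Pi$ be the spectral projector of the $Y_k$ onto the admissible eigenvalues. It follows that $\mu_s=\mu_s\Pi$, and that $\mu_s$ maps $\Pi\cW_n$ isomorphically onto $Q_s$. In the spin representation $\Pi$ is triangular, with diagonal entries $1$ at the admissible words and $0$ elsewhere.

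Finally, $t(u_k)$ is a product of $\check R$-matrices and one rotation. For widely separated and suitably ordered $|z_m|$ it tends, after normalization, to $Y_k^{-1}$. The eigenvalues belonging to the $Q_\sigma$ are simple in this limit, both on $\mathcal P_L$ and on $\cW_L$. Hence they are simple for generic inhomogeneities. This proves Lemma~\ref{L1}.

\section{Regularity in the link basis}
\label{app:reg}
The \emph{rainbow} is the pattern without plain arcs. We first show that every non-zero subspace of $\cW_n$ that is stable under $\tau$ and the $e_j$ contains a vector with a non-zero rainbow coefficient. The argument is the triangularity used in Ref.~\cite{DFZJ}.

The depth of a gap is the number of arcs separating it from the puncture. The area of a pattern is the sum of the depths. Under $e_j$ the depth of gap $j$ grows by at most two, and no other depth grows. In a non-zero vector take a pattern of maximal area. Unless it is a rotated rainbow, its depth has at least two local minima. One of them, say $j$, does not lie under a short arc around the puncture. Then $e_j$ raises the depth at $j$ by two and leaves the others unchanged. No other pattern of the vector is mapped to the same pattern. Repeating this step and rotating, we reach the rainbow.

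The functional $\varrho$ with value $(-q)^{-\sum_am_a}$ on the word with down spins at the $m_a$ annihilates every $c_jX$. So $\varrho\circ\iota$ is proportional to the rainbow coefficient. Evaluation on the rainbow shows that the factor is a monomial times $\prod_{k=1}^\ell(y^2-q^{2k})$. If this product is non-zero, the rainbow coefficient vanishes on the stable subspace $\ker\iota$, which is therefore zero. This proves the first part of Lemma~\ref{L2}.

Next we need the partial domain wall formula, cf.\ \cite{FoWh,KoMa}:
\begin{equation}\label{pdw}
\varrho(\cB)=\text{const}\cdot\det\Big(t_a^k\big(\sfa(t_a)-q^{2(\ell-1-k)}q^{-n}\sfd(t_a)\big)\Big)_{1\le a\le\ell,\ 0\le k<\ell}\,,
\end{equation}
where the constant depends only on $q$. To derive it let $*$ be the signed shuffle product with the factor $qt-t'/q$ between variables of the left and the right factor. Put
\begin{equation*}
H_m=\prod_{j\le m}(t-z_j/q)\prod_{j>m}(t-qz_j)\,,\qquad \tilde f_m=(-q)^{1-m}f_m=\frac{H_m-H_{m-1}}{q-q^{-1}}\,.
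\end{equation*}
A two-variable computation gives $H_{m-1}*\tilde f_m=q^2\,\tilde f_m*H_m$. Hence the $q$-exponential
\begin{equation*}
\mathcal E(H)=\sum_k\frac{H^{*k}}{(q-q^{-1})^k\prod_{j=1}^k(1+q^{-2}+\dots+q^{2-2j})}
\end{equation*}
satisfies $\mathcal E(H_m)=\mathcal E(H_{m-1})*(1+\tilde f_m)$. Thus $(-q)^\ell\varrho(\cB)$ is the $\ell$-variable term of $\mathcal E(\sfa)^{-1}*\mathcal E(q^{-n}\sfd)$. The $k$-variable term of $\mathcal E(H)^{\pm1}$ is
\begin{equation*}
(\pm1)^k\,q^{\pm k(k-1)/2}\,(q-q^{-1})^{-k}\prod_{a<b}(t_a-t_b)\prod_aH(t_a)\,.
\end{equation*}
The product is then the expansion of the determinant (\ref{pdw}) into Vandermonde determinants.

Modulo $\cD t^k$, column $k$ of (\ref{pdw}) is a monomial multiple of $(y^2-q^{2(\ell-k)})\,t^k\sfd(t)$. So the rainbow coefficient of $\iota^{-1}\Psi$ is regular at the generic point of each divisor $y^2=q^{2k}$. Suppose $\iota^{-1}\Psi$ had a pole along a component of such a divisor. Its leading Laurent coefficient would again satisfy (E) and (R). Its values, for generic $z$ and all cycles, would span a non-zero stable subspace on which the rainbow coefficient vanishes. We have seen that this is impossible. Since $\iota^{-1}$ has no other polar divisors, Lemma~\ref{L2} follows.

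\section{Completeness}
\label{app:span}
By (E) we may order the points as $(x_1,\bar x_1,x_2,\bar x_2,\dots)$. For the induction we allow any $\ell$ and write $\theta=q^{n-2-2h}$. Walks now start at the height $h$. For $n=2\ell$ this is the previous setting, with $h=s$. Let $\cS$ be the span of the limits (\ref{OIJK}), in which each row contributes at most two cycles that are local at $\eta_j=0$.

If an admissible word exists, then $\cD$ is injective at $\eta=0$ for generic $x_j$. Indeed, its kernel is spanned by the polynomials $t^i\prod_j(t-qx_j)$ with $0\le i<\ell-n/2$ and $q^{2(h+1+2i)}=1$. But every walk from $h$ to $h+2\ell-n$ visits these heights $h+1+2i$.

We prove the following statement by induction on the number of rows.

\emph{Let $\mathsf K$ be a constant triangular matrix whose diagonal entries at the admissible words are non-zero. Then, for generic $x_j$, the coordinate projection of $\mathsf K\cS$ onto the admissible words is surjective.}

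With $\mathsf K=\Pi$ this gives $\Pi\cS=\Pi\cW_{2N}$, hence $\mu_s(\cS)=Q_s$. For generic $q$ and $y$ all words are admissible. So the statement implies Lemma~\ref{L5}.

\emph{One row.} Here $\theta=q^{-2h}$, and we set $x_1=1$. The local cycles are $\ev_q$ and $\theta q^4\ev_{1/q}+\ev_{q^3}$. For $\ell=0$ we obtain $\up\up$. For $\ell=1$ we obtain non-zero multiples of $\dn\up+q\,\up\dn$ and $\theta q\,\dn\up+\up\dn$. So $\dn\up$ always occurs as a leading word, and $\up\dn$ occurs if $q^{2(h-1)}\ne1$. For $\ell=2$, reduction modulo $\cD1$ turns (\ref{B22}) into
\begin{equation*}
q^2z_1z_2\,\frac{1-\theta}{1-\theta q^2}\,(z_2-q^2z_1)(z_2-q^{-2}z_1)\,(t_1-t_2)\,.
\end{equation*}
The two local cycles take the value $q(1-q^2)(1-\theta q^2)$ on $t_1-t_2$. The limit (\ref{OIJK}) is therefore a non-zero multiple of $(1-\theta)\,\dn\dn$. By continuity this also holds at $\theta q^2=1$. Thus every admissible two-letter word is the leading word of a vector in $\cS$.

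\emph{Induction step.} Take an admissible word, and let $k\in\{0,1,2\}$ be the number of down spins in its first two letters. We let $x=x_1\to0$ and write the moments of a cycle as
\begin{equation*}
\gamma(t^i)=x^{\min(i,k+2)}\,m_i\,.
\end{equation*}
After division by powers of $x$ the equations $\gamma(\cD t^i)=0$ are regular at $x=0$, where they are block triangular. Those with $i<k$ are the one-row equations for $m_0,\dots,m_{k+1}$, with $k$ down spins and height $h$. Those with $i\ge k$ are the equations of the remaining rows for $m_{k+2},m_{k+3},\dots$, with $\ell-k$ down spins and height $h+2k-2$, plus terms in $m_k$ and $m_{k+1}$. Both diagonal blocks have full rank, so the solutions form a vector bundle near $x=0$, $\eta=0$.

The local cycles of the first row tend, in the first block, to the one-row local cycles. We choose $k$ of them, extend them in $\eta$, and call them \emph{new}. The local cycles of another row, multiplied by $x^{k+2}$, tend to zero in the first block and to local cycles of the shorter system in the second. Hence any $\ell-k$ cycles that define a vector $V'$ of the shorter system extend to small $x$, remaining local at $\eta_j=0$, with $m_0,\dots,m_{k+1}=O(x)$. We call them \emph{old}.

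Consider a monomial of (\ref{B}) in which exactly $j$ variables have exponents less than $k+2$. Its total degree in these variables and $x$ is at least $2j+\binom j2$. Its pairing with the cycles therefore has order at least
\begin{equation*}
2j+\tbinom j2+(k+2)(\ell-j)
\end{equation*}
in $x$. The order increases by one for each of these $j$ variables that meets an old cycle. The displayed expression is minimal for $j=k$ and $j=k+1$, and there are only $k$ new cycles. So the leading order comes from $j=k$, with these variables on the new cycles. Any other variable sitting on the first row costs a further factor $x$.

It follows that the leading coefficient of $\Psi$ has no component with more than $k$ down spins on the first row. Its component with exactly $k$ is a non-zero multiple of the tensor product of the one-row vector and the vector of the shorter system. This remains true after division by the $\eta_j$, since everything is regular in $x$ and $\eta$.

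Thus, for each admissible pair of first letters and each $V'$, there is a limit of vectors in $\cS$ equal to these letters tensored with $V'$, plus words with lower first letters. The matrix $\mathsf K$ is block triangular with respect to the first two letters, and its diagonal blocks satisfy the hypothesis of the statement for the shorter system. By induction the projection is surjective in the limit $x\to0$, and hence for generic $x$.

\section{The rank of the linear system}
\label{app:rank}
Let $q$, $w_1$, $w_2$ and the inhomogeneities be generic, and let $y\ne0$ be arbitrary. We show that a row vector $(l_m)$ which annihilates $\cA$ and $B(u_m,v)$ for all $v$ is zero. Put
\begin{gather*}
H(v)=\sum_ml_m\Big(\frac{y\Lambda(u_m+\lambda)}{[u_m-v]}+\frac{\Lambda'(u_m)}{[u_m+\lambda-v]}\Big)\,,\\
S(v)=\sum_m\frac{l_m\Delta(u_m)}{[u_m-v]}\,,\qquad S'(v)=\sum_m\frac{l_m\Lambda(u_m+\lambda)\Lambda'(u_m)}{[u_m-v]}\,.
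\end{gather*}
The first $L/2$ terms in the expansion of $1/[u-v]$ for $v\to\pm i\infty$ are multiples of the $P_k(u)$. Hence $H=O(\mathrm e^{-(L+1)|\operatorname{Im}v|})$, and $\Lambda H$ and $\Lambda'H$ are the sums of their principal parts. By (\ref{inv}),
\begin{equation*}
\Lambda(v)H(v)=yS(v)+S'(v-\lambda)\,,\qquad\Lambda'(v)H(v)=yS'(v)+S(v-\lambda)\,.
\end{equation*}
In deriving $B$ we may replace $\Omega_0$ by $\Delta(v-\lambda)/(y[\nu+\lambda])-y\Delta(v)/[\nu-\lambda]$, which differs from it by a combination of the $P_k(u)$. The condition on $B$ then reads
\begin{equation*}
\Lambda(v)S(v-\lambda)-y\Lambda'(v)S(v)-y^{-1}\Delta(v-\lambda)H(v-\lambda)+y\Delta(v)H(v+\lambda)=0\,.
\end{equation*}
If $l\ne0$, the vector $(\varphi(v-\lambda/2)H,S,S')$ has a leading term proportional to $\mathrm e^{\pm ij_\pm v}$ as $v\to\pm i\infty$, with $j_\pm\ge1$. By (\ref{asym}) the three equations admit such a term only if $\zeta=yq^{\pm j_\pm}$ satisfies
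\begin{equation*}
(\zeta-\zeta^{-1})^2-w_1w_2(\zeta+\zeta^{-1})+w_1^2+w_2^2=0\,.
\end{equation*}
With $w_i=y_i+y_i^{-1}$ the roots are $y_1^{\pm1}y_2^{\pm1}$. For generic parameters no ratio of two roots equals $q^{j_++j_-}$. Hence $l=0$.

\end{document}
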